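\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Cb}{Cb}

\title[Elementarily indivisible structures]{Automorphism Groups and Stability of Elementarily Indivisible Structures}
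\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meir constructed a countable rigid elementarily indivisible structure in a finite language. We show that for every infinite $\kappa$, the automorphism group of any structure of size at most $\kappa$ is the automorphism group of $2^\kappa$ elementarily indivisible graphs of size $\kappa$. In the countable case the same groups are realized by models of a single stable theory. We then prove that a countable elementarily indivisible structure which is superstable, or is stable in a finite binary language, is $\omega$-categorical and $\omega$-stable. Thus a countably infinite rigid example can be stable, and it can be a graph, but it can be neither superstable nor a stable graph.
\end{abstract}
\maketitle

\section{Introduction}

Partition properties and symmetry often occur together. The infinite set, the rational order and the random graph each reappear inside one piece of any finite partition, and each has a very large automorphism group. It is natural to ask how much symmetry a partition property forces.

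A relational structure is \emph{elementarily indivisible} if, whenever its elements are coloured red and blue, it has a monochromatic elementary substructure isomorphic to itself. All elements of such a structure have the same type. Hasson, Kojman and Onshuus introduced the notion and asked the following.

\begin{question}[{\cite[Question 6.7]{HKO11}}]
Can an elementarily indivisible structure be rigid?
\end{question}

Meir found non-transitive examples in \cite{Me16}. In \cite[Theorem 6.2]{Me22} he used infinite lexicographic products to construct a countable rigid example in a finite language. He also showed that a countable structure is transitive if the monochromatic copies can be taken $\cL_{\omega_1,\omega}$-elementary \cite[\S6.1]{Me22}.

In this paper we determine which automorphism groups occur, and where in the stability hierarchy rigidity becomes possible. A structure in a finite language is \emph{$\alpha$-indivisible} if the monochromatic copies can be taken elementary for $\cL_{\infty,\omega}$-formulas of quantifier rank at most $\alpha$. For $\alpha=\omega$ this is elementary indivisibility. Automorphism groups carry the topology of pointwise convergence.

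\begin{theorem}\label{thm:graphs}
Let $\kappa$ be an infinite cardinal, let $\omega\le\alpha<\kappa^+$, and let $\cA$ be any structure of size at most $\kappa$. There are $2^\kappa$ pairwise non-isomorphic $\alpha$-indivisible graphs of size $\kappa$ whose automorphism groups are topologically isomorphic to $\aut(\cA)$.
\end{theorem}

In particular, every group is the automorphism group of an elementarily indivisible graph, and rigid such graphs exist in every infinite cardinality. Moreover, in Meir's transitivity theorem $\cL_{\omega_1,\omega}$ cannot be replaced by any countable fragment.

\begin{theorem}\label{thm:stable}
There is a complete stable theory in a countable binary language which, for every countable structure $\cA$, has $2^{\aleph_0}$ pairwise non-isomorphic countable elementarily indivisible models with automorphism group topologically isomorphic to $\aut(\cA)$.
\end{theorem}

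The next theorem shows that this theory can be neither superstable nor a theory of graphs. It also shows that the infinite chain of equivalence relations carried by an infinite lexicographic product is present in every countable stable rigid example.

\begin{theorem}\label{thm:dichotomy}
Let $\cM$ be a countably infinite, stable, elementarily indivisible structure in a countable language. Exactly one of the following holds.
\begin{enumerate}
\item $\cM$ is $\omega$-categorical, $\omega$-stable and transitive.
\item There are $\emptyset$-definable equivalence relations $E_0\supset E_1\supset\cdots$ on $\cM$ such that every $E_n$-class splits into infinitely many $E_{n+1}$-classes.
\end{enumerate}
The first alternative holds if $\cM$ is superstable. It also holds if the language is finite and all its symbols have arity at most two.
\end{theorem}

Our constructions follow Meir's idea of destroying automorphisms by placing non-isomorphic, mutually embeddable factors at the nodes of a tree. His indivisibility theorem \cite[Theorem 6.1]{Me22} concerns countable homogeneous indivisible factors. In its place we show that suitable lexicographic powers of \emph{any} transitive structure are $\alpha$-indivisible (Theorem~\ref{thm:power}). For the stable examples we use the indivisibility of ultrametric spaces \cite{DLPS07,NVT08}. Theorem~\ref{thm:dichotomy} is proved by colouring canonical bases. We leave open whether its last assertion extends to finite languages of higher arity.

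\section{Preliminaries}

Languages are relational, and subsets of a structure carry the induced structure. A structure is \emph{transitive} if its automorphism group has one orbit on elements.

\subsection{Infinitary elementarity}

Write $(\cM,\bar a)\equiv_\beta(\cN,\bar b)$ if $\bar a\mapsto\bar b$ is a partial isomorphism and, for every $\gamma<\beta$, each element of either structure can be matched by an element of the other so that the extended tuples are $\equiv_\gamma$-equivalent. Throughout, $\alpha$ is an infinite ordinal.

\begin{definition}
For $\cN\subseteq\cM$, write $\cN\preceq_\alpha\cM$ if $(\cN,\bar a)\equiv_\alpha(\cM,\bar a)$ in every finite sublanguage, for all finite tuples $\bar a$ from $\cN$. An embedding with such an image is \emph{$\alpha$-elementary}. The structure $\cM$ is \emph{$\alpha$-indivisible} if every $2$-colouring of $\cM$ is constant on the image of some $\alpha$-elementary self-embedding.
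\end{definition}

By the usual back-and-forth characterizations \cite[Chapter 3]{Ho93}, $\preceq_\omega$ is the elementary substructure relation, and the definition agrees with that in the introduction. The relation $\preceq_\alpha$ is transitive. Also, if $\cN\subseteq\cN'$ and both are $\preceq_\alpha\cM$, then $\cN\preceq_\alpha\cN'$. For $\alpha=\omega$ the following is \cite[Lemma 3.5]{Me16}.

\begin{lemma}\label{lem:sandwich}
Let $\cP$ be $\alpha$-indivisible. If $\cD\preceq_\alpha\cP$ contains an $\alpha$-elementary copy of $\cP$, then $\cD$ is $\alpha$-indivisible.
\end{lemma}
\begin{proof}
Colour $\cD$. The copy of $\cP$ inside $\cD$ contains a monochromatic $\alpha$-elementary copy of $\cP$, which in turn contains an $\alpha$-elementary copy of $\cD$.
\end{proof}

\subsection{Linear orders}

Let $K=\mathbb Z^\alpha$ be the group of finitely supported functions $\alpha\to\mathbb Z$, ordered by the last coordinate of difference. For a linear order $L$, let $K\cdot L$ be $L\times K$, ordered lexicographically. These orders are classical (see \cite{Ro82}), and we prove the two properties we need.

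\begin{lemma}\label{lem:orders}
\leavevmode
\begin{enumerate}
\item If $\emptyset\ne L\subseteq L'$, then $K\cdot L\preceq_\alpha K\cdot L'$.
\item If $K\cdot L\cong K\cdot L'$, then $L\cong L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\le\alpha$, put $x\sim_\beta y$ if $x,y$ lie in the same copy of $K$ and agree at all coordinates $\ge\beta$. This is an equivalence relation with convex classes.

(1) Write $\bar x\approx_\beta\bar y$ if $x_j\mapsto y_j$ preserves $<$ and $\sim_\beta$ in both directions, and $x_j-x_k=y_j-y_k$ whenever $x_j\sim_\beta x_k$. This implies $\bar x\approx_\gamma\bar y$ for $\gamma<\beta$. By symmetry it suffices, given such a $\gamma$ and an element $x$, to find $y$ with $\bar xx\approx_\gamma\bar yy$. We may assume the tuples are non-empty.

If $x\sim_\beta x_j$ for some $j$, take $y=y_j+(x-x_j)$. Otherwise let $u\in K$ be the unit vector at $\gamma$. Take $y=y_j+u$ if $x_j$ is the greatest entry below $x$. If there is no entry below $x$, take $y=\min\bar y-u$. By convexity, $y$ is in the correct position and is $\sim_\gamma$-inequivalent to all entries of $\bar y$.

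(2) The relations $\sim_\beta$ are determined by the order. Indeed, $\sim_0$ is equality, $x\sim_{\beta+1}y$ holds exactly when finitely many $\sim_\beta$-classes lie between $x$ and $y$, and at limits we take unions. The quotient by $\sim_\alpha$ is $L$.
\end{proof}

\subsection{Two colouring theorems}

For finitely supported functions $x,y$ on a linear order, let $\delta(x,y)$ be the first coordinate at which they differ, with $\delta(x,x)=\infty$. The next fact is stated in its sources in terms of ultrametric spaces.

\begin{fact}[{\cite{DLPS07}, \cite[Theorem 4]{NVT08}}]\label{fact:ultra}
Let $U$ be the set of finitely supported functions from a countably infinite well-order to $\omega$. For every $2$-colouring of $U$ there is a map $F:U\to U$ with monochromatic image such that $\delta(Fx,Fy)=\delta(x,y)$ for all $x,y$.
\end{fact}

\begin{fact}[{\cite{dBE51}}]\label{fact:dBE}
A loopless directed graph with all out-degrees at most $k<\omega$ has a proper colouring with $2k+1$ colours.
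\end{fact}

\section{Infinite lexicographic products}

We assume that no relation of a factor holds of a constant tuple.

\begin{definition}
Let $I$ be a linear order and let $(\cM_i)_{i\in I}$ be transitive structures in a common language, each with a chosen element $0$. The product $\prod_I\cM_i$ consists of the functions $x$ with $x(i)\in\cM_i$ for all $i$ and $x(i)=0$ for all but finitely many $i$. A relation $R$ holds of $(x_1,\dots,x_k)$ if the tuple is not constant and $\cM_i\models R(x_1(i),\dots,x_k(i))$, where $i$ is the first coordinate at which its entries do not all agree. If every $\cM_i$ is $\cM$, we write $\cM^{(I)}$.
\end{definition}

This is a finitely supported version of the tree products of \cite{Me22}. Automorphisms of finitely many factors act coordinatewise, so the product is transitive. It is also associative: if $I$ is an ordered sum of intervals, we may first take the product over each interval.

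\subsection{Elementary substructures}

For $X\subseteq\prod_I\cM_i$, $x\in X$ and $i\in I$, put
\[X_{x,i}=\{y(i): y\in X,\ \delta(x,y)\ge i\}.\]

\begin{lemma}\label{lem:elementary}
Let $\emptyset\ne X\subseteq\cP=\prod_I\cM_i$ and $I'\subseteq I$. Suppose that for all $x\in X$ we have $X_{x,i}\preceq_\alpha\cM_i$ if $i\in I'$, and $X_{x,i}=\{x(i)\}$ if $i\notin I'$. Suppose also that either $I'=I$, or all factors are equal and $I'\preceq_\alpha I$. Then $X\preceq_\alpha\cP$.
\end{lemma}
\begin{proof}
We may assume that the language of $\cP$ is finite. If $I'=I$, expand the order $I$ by a predicate for each element. For tuples $\bar x$ from $X$ and $\bar y$ from $\cP$, of equal length and without repetitions, write $\bar x\approx_\beta\bar y$ if the following hold.
\begin{enumerate}
\item[(a)] $(I',(\delta(x_j,x_k))_{j\ne k})\equiv_\beta(I,(\delta(y_j,y_k))_{j\ne k})$.
\item[(b)] For $j\neq k$, with $i=\delta(x_j,x_k)$, $i'=\delta(y_j,y_k)$ and $W=\{l:\delta(x_j,x_l)\ge i\}$,
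\begin{equation}\label{eq:node}
(X_{x_j,i},(x_l(i))_{l\in W})\equiv_\beta(\cM_{i'},(y_l(i'))_{l\in W}).
\end{equation}
\end{enumerate}
These conditions make $\bar x\mapsto\bar y$ a partial isomorphism, and the hypotheses give $\bar x\approx_\alpha\bar x$. It remains to check the back-and-forth property.

Let $\bar x\approx_\beta\bar y$ with $\gamma<\beta\le\alpha$, and let $x\in X$ be a new element. If the tuples are empty, any $y$ matches $x$. Otherwise choose $j$ maximizing $i=\delta(x,x_j)$. Use (a) to match $i$ with some $i'\in I$ at rank $\gamma$. Then $\cM_i=\cM_{i'}$, and
\[W:=\{l:\delta(x_j,x_l)\ge i\}=\{l:\delta(y_j,y_l)\ge i'\}.\]
Equation \eqref{eq:node} holds for these $i,i',W$. If $i=\delta(x_j,x_k)$ for some $k$, this is (b). If not, both tuples in \eqref{eq:node} are constant, and we use $X_{x_j,i}\preceq_\alpha\cM_i$ and the transitivity of $\cM_i$.

Use \eqref{eq:node} to match $x(i)$ with some $u\in\cM_{i'}$ at rank $\gamma$. Choose $y$ agreeing with $y_j$ below $i'$ and with $y(i')=u$. By maximality of $i$ we have $x(i)\ne x_l(i)$ for $l\in W$, so $u\ne y_l(i')$. Hence, for all $l$,
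\[\delta(x,x_l)=\min\{i,\delta(x_j,x_l)\},\qquad \delta(y,y_l)=\min\{i',\delta(y_j,y_l)\}.\]
This gives (a) at rank $\gamma$ for the extended tuples. An instance of (b) involving $x$ is either at level $i$, where it holds by the choice of $u$, or at a smaller level, where $x$ and $y$ repeat the coordinates of $x_j$ and $y_j$.

The other direction is the same, since each $u\in X_{x_j,i}$ is the $i$-th coordinate of an element of $X$ agreeing with $x_j$ below $i$.
\end{proof}

\subsection{(Elementary) indivisibility of products}

Every $2$-colouring of the lexicographic square of $\cM$ has a monochromatic copy of $\cM$ (see, e.g., \cite[\S4]{GN23}). For infinite powers, the familiar density argument for the rationals gives a copy of the whole power.

\begin{theorem}\label{thm:power}
Let $I$ be a non-empty linear order which has, for each $i\in I$, an $\alpha$-elementary self-embedding with image above $i$. Then $\cM^{(I)}$ is $\alpha$-indivisible for every transitive $\cM$.
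\end{theorem}
\begin{proof}
A \emph{cone} at level $i$ is a set $\{y:\delta(x,y)>i\}$. Given a colouring, either the red set meets every cone or some cone is entirely blue. So there are a cone $C$, at level $i$ say, and a colour class $Y$ meeting every cone contained in $C$. Let $h:I\to I$ be $\alpha$-elementary with image above $i$. For $u\in\cM$ fix $\sigma_u\in\aut(\cM)$ with $\sigma_u(0)=u$. Let $x^{<j}$ be obtained from $x$ by setting all coordinates $\ge j$ to $0$.

Define $F:\cM^{(I)}\to Y\cap C$ by induction on the size of the support. Choose $F(0)$ arbitrarily. If $j$ is the last non-zero coordinate of $x$, choose $F(x)\in Y$ with
\begin{equation}\label{eq:F}
\delta(F(x),F(x^{<j}))\ge h(j),\qquad F(x)(h(j))=\sigma_u(x(j)),
\end{equation}
where $u=F(x^{<j})(h(j))$. These conditions define a cone inside $C$, so the choice is possible.

In fact \eqref{eq:F} holds for all $x$ and $j$. Indeed, later non-zero coordinates of $x$ change nothing at or below $h(j)$, and when $x(j)=0$ we use $\sigma_u(0)=u$. Thus, if $x,y$ first differ at $j$, then $F(x),F(y)$ first differ at $h(j)$, and their coordinates there are the images of $x(j),y(j)$ under an automorphism depending only on $x^{<j}$ and $j$. So $F$ is an embedding. Its image $X$ has $X_{z,k}=\cM$ for $k\in h(I)$, and $X_{z,k}$ is a singleton for other $k$. Now apply Lemma~\ref{lem:elementary}.
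\end{proof}

Call a substructure $\cN$ of a factor $\cB$ \emph{large} if $\cN\preceq_\alpha\cB$ and some $\alpha$-elementary self-embedding of $\cB$ fixes $0$ and has image in $\cN$.

\begin{lemma}\label{lem:prune}
Let $\cP=\prod_{n<\omega}\cB_n$ be $\alpha$-indivisible. For $n\ge1$ and $t\in\cB_0\times\dots\times\cB_{n-1}$, let $\cN_t\subseteq\cB_n$ be large. Then
\[\cD=\{x\in\cP: x(n)\in\cN_{x\res n}\text{ for all }n\ge1\}\]
is $\alpha$-indivisible, and $\cD\preceq_\alpha\cP$.
\end{lemma}
\begin{proof}
Since every $\cN_t$ contains $0$, we have $\cD_{x,0}=\cB_0$ and $\cD_{x,n}=\cN_{x\res n}$ for $n\ge1$. So $\cD\preceq_\alpha\cP$ by Lemma~\ref{lem:elementary}. Let $e_t$ witness that $\cN_t$ is large. Send $x\in\cP$ to the sequence $y$ with $y(0)=x(0)$ and $y(n)=e_{y\res n}(x(n))$. This preserves finiteness of the support and embeds $\cP$ in $\cD$. The image is $\alpha$-elementary in $\cP$ by Lemma~\ref{lem:elementary}, so Lemma~\ref{lem:sandwich} applies.
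\end{proof}

\section{Prescribing the automorphism group}

\subsection{Coding a group by labels}\label{sec:labels}

Fix $\cA$ of size at most $\kappa$ and put $H=\aut(\cA)$. Let $V$ be the disjoint union of $\kappa$ and the sets $\cA^n$ for $n\ge1$. The group $H$ acts on $V$, fixing $\kappa$ pointwise. Let $\cJ$ be the graph on the two-element subsets of $V$ in which distinct pairs are adjacent if they intersect. It is transitive, it has size $\kappa$, and $H$ has $\kappa$ orbits on it.

\begin{lemma}\label{lem:code}
An automorphism of $\cJ$ which preserves every $H$-orbit is induced by a unique element of $H$. The stabilizers in $H$ of vertices of $\cJ$ are open, and they include the stabilizers of the elements of $\cA$.
\end{lemma}
\begin{proof}
The infinite maximal cliques of $\cJ$ are the sets of all pairs containing a given $v\in V$. So the automorphism is induced by a permutation $\sigma$ of $V$. It fixes all pairs from $\kappa$, hence all $\xi\in\kappa$. The pair $\{v,\xi\}$ then shows that $\sigma(v)\in Hv$ for every $v$. For a tuple $\bar a$ of length at least two, the pair $\{\bar a,a_j\}$ shows that $\sigma(a_j)$ is the $j$-th entry of $\sigma(\bar a)$. Thus $\sigma$ is induced by a permutation of $\cA$ preserving every $H$-orbit of tuples, which is an automorphism of $\cA$. Finally, the stabilizer of a vertex contains that of a finite tuple from $\cA$, and the stabilizer of $\{a,\xi\}$ is that of $a$.
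\end{proof}

Both constructions use an $\alpha$-indivisible product $\cP=\prod_{n<\omega}\cB_n$ of factors of size $\kappa$, an action of $H$ on $\cB_0$ with $\kappa$ orbits, and large substructures $\cN_{n,\gamma}\subseteq\cB_n$ for $n\ge1$ and $2\le\gamma<\kappa$.

Let $H$ act on $\cP$ and on $T=\{x\res n:x\in\cP,\ n\ge1\}$ through the first coordinate. A \emph{labelling} is a map $\ell:T\to[2,\kappa)$ whose non-empty fibres are the $H$-orbits. Put
\[\cD_\ell=\{x\in\cP:x(n)\in\cN_{n,\ell(x\res n)}\text{ for all }n\ge1\}.\]
This structure has size $\kappa$ and is $H$-invariant. By Lemma~\ref{lem:prune} it is an $\alpha$-indivisible elementary substructure of $\cP$. In each construction we will prove that
\begin{equation}\label{eq:labels}
\ell'(g(x)\res n)=\ell(x\res n)\quad\text{for every isomorphism }g:\cD_\ell\to\cD_{\ell'},
\end{equation}
for all $x\in\cD_\ell$ and $n\ge1$. This has two consequences. First, the set of labels of sequences of length one is an isomorphism invariant. It can be any subset of $[2,\kappa)$ of size $\kappa$ whose complement has size $\kappa$, so we obtain $2^\kappa$ isomorphism types. Second, every $g\in\aut(\cD_\ell)$ satisfies
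\begin{equation}\label{eq:aut}
g(x)(0)\in Hx(0),\qquad g(x)(n)=x(n)\quad\text{for }n\ge1.
\end{equation}

\subsection{Graphs}

A \emph{module} of a graph is a non-empty set $Y$ such that each vertex outside $Y$ is adjacent to all of $Y$ or to none of it. The next lemma is an instance of modular decomposition (see \cite{CD08}).

\begin{lemma}\label{lem:modules}
Let $X\subseteq\cJ^{(I)}$ be such that each $X_{x,i}$ is $\cJ$ or a singleton. For distinct $x,y\in X$, the least module of $X$ containing $x$ and $y$ is $B=\{z\in X:\delta(x,z)\ge\delta(x,y)\}$.
\end{lemma}
\begin{proof}
We first show that a module $W$ of $\cJ$ with two elements is all of $\cJ$. Say $\{a,b\},\{c,d\}\in W$ and $a\notin\{c,d\}$. For $z\notin\{a,b,c,d\}$, the vertex $\{a,z\}$ is adjacent to exactly one of them, so it lies in $W$. For $w\notin\{a,z\}$ and a new element $z'$, the vertex $\{z,w\}$ is adjacent to $\{a,z\}$ but not to $\{a,z'\}$, so it too lies in $W$. Each remaining vertex now has a neighbour and a non-neighbour in $W$.

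The set $B$ is clearly a module. Let $Y$ be a module containing $x$ and $y$, and let $i=\delta(x,y)$. Then $\{z(i):z\in Y\cap B\}$ is a module of $\cJ$ with two elements, so it is $\cJ$. Hence every $z\in B$ has both a neighbour and a non-neighbour in $Y$, and therefore belongs to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By compactness there is an ordered field of size $\kappa$ containing an increasing $\kappa$-sequence. Let $Q$ be its order. Every open interval of $Q$ is isomorphic to $Q$, so for $2\le\gamma<\kappa$ there is $L_\gamma\subseteq Q$ of order type $Q+\gamma+Q$.

Let $I=I_0+I_1+\cdots$, where each $I_n$ is a copy of $K\cdot Q$. Since $\alpha<\kappa^+$, we have $|I|=\kappa$. By Lemma~\ref{lem:orders}, each tail $I_n+I_{n+1}+\cdots$ is an $\alpha$-elementary copy of $I$. So the graph
\[\cP=\cJ^{(I)}=\prod_{n<\omega}\cB_n,\qquad \cB_n=\cJ^{(I_n)},\]
is $\alpha$-indivisible by Theorem~\ref{thm:power}.

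Let $\cN_{n,\gamma}$ consist of the elements of $\cB_n$ supported in $K\cdot L_\gamma$. An embedding $Q\to L_\gamma$ induces an embedding $\cB_n\to\cN_{n,\gamma}$ fixing $0$. By Lemmas~\ref{lem:orders} and~\ref{lem:elementary}, $\cN_{n,\gamma}$ is large. Fix $i_0\in I_0$. Let $H$ act on those elements of $\cB_0$ which are $0$ below $i_0$ through their $i_0$-th coordinate, and let it fix all other elements. This is an action by automorphisms with $\kappa$ orbits. We now have the graphs $\cD_\ell$ of Subsection~\ref{sec:labels}.

Regard $\cD_\ell$ as a subset of $\cJ^{(I)}$. For $x\in\cD_\ell$, each set $(\cD_\ell)_{x,i}$ is $\cJ$ or a singleton. The levels $i$ where it is $\cJ$ have order type $K\cdot L(x)$, where
\[L(x)=Q+\sum_{n\ge1}\bigl(Q+\ell(x\res n)+Q\bigr).\]
By Lemma~\ref{lem:modules}, $K\cdot L(x)$ is also the order type, under reverse inclusion, of the modules generated by $x$ and one other vertex. So it is preserved by graph isomorphisms, and by Lemma~\ref{lem:orders} so is the order type $L(x)$. The summands $\ell(x\res n)$ are exactly the maximal well-ordered convex subsets of $L(x)$ with more than one element. This proves \eqref{eq:labels}.

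Let $g\in\aut(\cD_\ell)$, and let $B$ be the set of vertices which are $0$ below $i_0$. By \eqref{eq:aut}, $g$ fixes the vertices outside $B$. On $B$ it changes only the $i_0$-th coordinate, keeping it in its $H$-orbit. Two vertices of $B$ differ at $i_0$ exactly when they generate the module $B$. Thus $g$ induces an automorphism of $\cJ$ preserving every $H$-orbit. By Lemma~\ref{lem:code}, the action $H\to\aut(\cD_\ell)$ is an isomorphism. The stabilizers of vertices of $\cD_\ell$ are $H$ and the stabilizers of vertices of $\cJ$, so by the same lemma it is a homeomorphism.
\end{proof}

\subsection{Stable structures}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $\kappa=\alpha=\omega$. Order $\Gamma=\{(n,k):1\le n<\omega,\ k\le\omega\}$ lexicographically, and let $I$ be $\Gamma$ with a new least element $0$. The language has binary symbols $R$ and $E_{n,k}$ for $(n,k)\in\Gamma$ with $k<\omega$. Let $\cM_0$ be $\cJ$, with edge relation $R$ and all $E_{n,k}$ empty. For $i\in\Gamma$, let $\cM_i$ have universe $\omega$. In it $R$ is empty, and $E_{n,k}$ is inequality if $i\ge(n,k)$ and is empty otherwise.

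In $\cP=\prod_I\cM_i$, the formula $R(x,y)$ says that $x(0)$ and $y(0)$ are adjacent. The formula $E_{n,k}(x,y)$ says that $x\ne y$ and $\delta(x,y)\ge(n,k)$. Up to isomorphism $\cP$ does not depend on $\cA$. A reduct of $\cP$ to a finite language is isomorphic to a reduct of some $[\omega]^2\times\omega^r$, equipped with adjacency of first coordinates and agreement of initial segments of distinct elements. This is interpretable in a pure set. Hence the theory of $\cP$ is stable.

We check that $\cP$ is elementarily indivisible. Write $\cP=\cJ\times U$, where $U$ is the set of finitely supported functions $\Gamma\to\omega$, and fix a colouring. For $u\in\cJ$, Fact~\ref{fact:ultra} gives a $\delta$-preserving map $F_u$ with $\{u\}\times F_u(U)$ monochromatic. By Ramsey's theorem there is an infinite $Z\subseteq V$ such that this colour is the same for all $u\in[Z]^2$. Then
\[X=\bigcup_{u\in[Z]^2}\{u\}\times F_u(U)\]
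is a monochromatic copy of $\cP$. We have $[Z]^2\preceq\cJ$, because $Z\preceq V$ as pure sets. For $i\in\Gamma$ the sets $X_{x,i}$ are infinite, hence elementary in $\cM_i$. So $X\preceq\cP$ by Lemma~\ref{lem:elementary}.

Regroup the factors as $\cB_0=\cM_0$ and $\cB_n=\prod_{k\le\omega}\cM_{(n,k)}$ for $n\ge1$. For $2\le m<\omega$ let
\[\cN_{n,m}=\{f\in\cB_n: \text{if } f\res\omega=(1,0,0,\dots)\text{ then }f(\omega)<m\}.\]
Doubling $f(0)$ embeds $\cB_n$ in $\cN_{n,m}$ and fixes $0$. In a finite sublanguage, and for large $r$, we can view $\cB_n$ as a product of $r+1$ factors whose only relations are inequality and the empty relation. These factors are the first $r$ coordinates and the remaining tail. In this decomposition all the sets $X_{x,i}$ are infinite, both for $X=\cN_{n,m}$ and for the image of the doubling map. So $\cN_{n,m}$ is large by Lemma~\ref{lem:elementary}. Using the action of $H$ on $\cJ$, we obtain the models $\cD_\ell$ of Subsection~\ref{sec:labels}.

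Isomorphisms between these models preserve the equivalence relations $\delta(x,y)\ge i$ for all $i\in\Gamma$. For $i=(n,\omega)$ this is because the relation is the intersection of the earlier ones. Consider the class of $x\in\cD_\ell$ at level $(n,0)$. Exactly one of its subclasses at level $(n,\omega)$ splits into finitely many classes at level $(n+1,0)$, and their number is $\ell(x\res n)$. This proves \eqref{eq:labels}.

An automorphism of $\cD_\ell$ induces an automorphism of the quotient at level $(1,0)$, which is $\cJ$. By \eqref{eq:aut}, the induced map determines the automorphism and preserves all $H$-orbits. Lemma~\ref{lem:code} now shows that $H\to\aut(\cD_\ell)$ is an isomorphism of topological groups.
\end{proof}

\section{Stable elementarily indivisible structures}

In this section $\cM$ is as in Theorem~\ref{thm:dichotomy}. A \emph{submodel} is an elementary substructure of $\cM$. By induction on the number of colours, every finite colouring of $\cM$ is constant on some submodel. This is the only consequence of indivisibility that we use.

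We work in $\bM^{\eq}$ for a monster model $\bM\succeq\cM$, and $\acl$ and $\dcl$ include imaginaries. Elements of the home sort are called \emph{points}. All points have the same type, as otherwise we could colour them by the truth value of a formula. An imaginary $e$ is \emph{isolated} if $\tp(e/\emptyset)$ is isolated. Its conjugates then form a $\emptyset$-definable set $S_e$, and $S_e(\cN)=S_e\cap\cN^{\eq}$ is non-empty for every submodel $\cN$. Points are isolated, and so is every finite tuple algebraic over an isolated element.

\subsection{Canonical bases}

We write $\ind$ for forking independence. Let $p$ be the global non-forking extension of $\tp(a/\acl(B))$, and let $\Delta$ be a finite set of formulas $\varphi(x;y)$. Write $\Cb(a/B)$ for the canonical base of $p$. Write $\Cb_\Delta(a/B)$ for the canonical base of $p\res\Delta$, a single imaginary fixed by exactly the automorphisms fixing $p\res\Delta$. Then $\Cb(a/B)\subseteq\acl(B)$ is the directed union of the sets $\dcl(\Cb_\Delta(a/B))$. We always include $x=y$ in $\Delta$, and also the formula defining $S_a$ when $a$ is isolated. We use the following standard facts of local stability theory.

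\begin{fact}[{see \cite[Chapter 1]{Pi96}}]\label{fact:local}
With this notation, let $e=\Cb_\Delta(a/B)$.
\begin{enumerate}
\item Some Boolean combination of instances of $\Delta$ belongs to $p\res\Delta$ and to no other conjugate of $p\res\Delta$.
\item If $\cN$ is a model and $e\in\cN^{\eq}$, then $p\res\Delta$ is finitely satisfiable in $\cN$.
\item $e\in\Cb(a/e)$.
\end{enumerate}
\end{fact}

Here (1) holds because conjugate $\Delta$-types have the same Cantor--Bendixson rank, and (3) is the uniqueness of local non-forking extensions over $\acl(e)$.

\subsection{Colouring imaginaries}

\begin{lemma}\label{lem:lift}
Suppose that the imaginaries $a$ and $e=\Cb_\Delta(a/B)$ are isolated. There is a map $\pi:S_a(\cM)\to S_e(\cM)$ such that, for every submodel $\cN$, each element of $S_e(\cN)$ has a preimage in $S_a(\cN)$. If $a\notin\acl(B)$, it has infinitely many.
\end{lemma}
\begin{proof}
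List $S_e(\cM)$ as $e_0,e_1,\dots$ without repetition. Let $q_i$ be the conjugate of $p\res\Delta$ with canonical base $e_i$, and choose $\psi_i\in q_i$ lying in no other $q_j$. Put $\pi(x)=e_i$ for the least $i$ such that $\psi_i(x)$ holds, and define $\pi(x)$ arbitrarily if there is none. The formula $\psi_i\wedge\bigwedge_{j<i}\neg\psi_j$ belongs to $q_i$. If $e_i\in\cN^{\eq}$, it therefore has a solution in $S_a(\cN)$. If also $a\notin\acl(B)$, then $q_i$ contains every formula $x\ne c$, so there are infinitely many such solutions.
\end{proof}

Call an isolated $e$ \emph{indivisible} if every finite colouring of $S_e(\cM)$ is constant on $S_e(\cN)$ for some submodel $\cN$. If $a$ is a point, every element of $\dcl(a)$ is indivisible. So is every isolated element of the form $\Cb_\Delta(a/B)$, since colourings can be pulled back along $\pi$.

\begin{lemma}\label{lem:acl}
Let $e$ be indivisible.
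\begin{enumerate}
\item $\acl(e)\cap S_e=\{e\}$. Hence $e\in\dcl(d)$ whenever $\acl(d)=\acl(e)$.
\item $\acl(b)\cap S_e$ is finite for every isolated $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $e'\in\acl(e)\cap S_e$ and $e'\ne e$. Then $\tp(e,e')$ defines a loopless directed graph on $S_e$ of constant finite out-degree, with an edge in every submodel. This contradicts Fact~\ref{fact:dBE}. For the second assertion, the conjugates of $e$ over $d$ lie in $\acl(e)\cap S_e$.

(2) Otherwise the sets $\acl(b')\cap S_e$, for $b'\in S_b(\cM)$, form a countable family of infinite subsets of $S_e(\cM)$. Go through them in turn, giving two unused elements of each opposite colours, and colour the rest arbitrarily. Every $S_e(\cN)$ contains one of these sets, so none is monochromatic.
\end{proof}

\begin{lemma}\label{lem:base}
Let $a$ be a point and $d\in\acl(a)$. Then $\Cb(a/d)=\dcl(d^*)$ for an indivisible $d^*\in\dcl(d)$ interalgebraic with $d$. In particular, $\tp(a/d)$ is stationary.
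\end{lemma}
\begin{proof}
Since $d\in\acl(a)$ and $a$ is independent from $d$ over $\Cb(a/d)$, we have $d\in\acl(\Cb(a/d))$. So for all large $\Delta$ the element $\Cb_\Delta(a/d)$ is interalgebraic with $d$. These elements are indivisible. By Lemma~\ref{lem:acl}(1) they are interdefinable and lie in $\dcl(d)$.
\end{proof}

The next proof begins with the standard extraction of a pseudoplane from a failure of one-basedness (compare \cite[Chapter 4]{Pi96}). We then turn the pseudoplane into a colouring.

\begin{proposition}\label{prop:based}
If $a$ is a point and $b$ is isolated, then $a\ind_{\acl(a)\cap\acl(b)}b$.
\end{proposition}
\begin{proof}
It suffices to show that each $e=\Cb_\Delta(a/b)$ lies in $\acl(a)$. Suppose one does not. Note that $e\in\acl(b)$ is isolated.

Let $D=\Cb(e/a)$. Let $C\subseteq\acl(e)$ be the directed union of the sets $\Cb(d/e)$, where $d$ ranges over the elements $\Cb_{\Delta'}(e/a)$. Then $a\ind_D e$ and $D\ind_C e$, so $a\ind_C e$. By Fact~\ref{fact:local}(3), $e\in\Cb(a/e)\subseteq\acl(C)$. Hence $e\in\acl(\Cb(d/e))$ for some $d=\Cb_{\Delta'}(e/a)$. Since $d\in\acl(a)$, Lemma~\ref{lem:base} gives an indivisible $d^*$ interalgebraic with $d$. For large $\Delta''$, the element $e^*=\Cb_{\Delta''}(d^*/e)$ is then interalgebraic with $e$.

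Lemma~\ref{lem:lift} provides maps
\[\pi_1:S_{d^*}(\cM)\to S_{e^*}(\cM),\qquad\pi_2:S_e(\cM)\to S_d(\cM).\]
Since $e\notin\acl(a)$, the last assertion of that lemma applies to $\pi_2$. For distinct $x,x'\in S_{d^*}(\cM)$, draw an edge $x\to x'$ if there is $y\in S_e(\cM)$ such that
\[\tp(\pi_1(x),y)=\tp(e^*,e)\quad\text{and}\quad\tp(\pi_2(y),x')=\tp(d,d^*).\]
The out-degrees are bounded, since $e\in\acl(e^*)$ and $d^*\in\acl(d)$.

We claim that every submodel $\cN$ contains an edge. Choose $(z,x')$ in $\cN^{\eq}$ realizing $\tp(d,d^*)$. There are infinitely many $y\in S_e(\cN)$ with $\pi_2(y)=z$. For each, choose $y^*\in\cN^{\eq}$ with $\tp(y^*,y)=\tp(e^*,e)$. By interalgebraicity, infinitely many distinct $y^*$ arise. Each is $\pi_1(x)$ for some $x\in S_{d^*}(\cN)$. One of these $x$ differs from $x'$, and then $x\to x'$.

By Fact~\ref{fact:dBE}, this contradicts the indivisibility of $d^*$.
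\end{proof}

\subsection{The algebraic closure of a point}

Fix a point $a$, and let $\Lambda=\{\acl(e):e\in\acl(a)\}$, ordered by inclusion. For $e,f\in\acl(a)$, write $e\trianglelefteq f$ if some conjugate of $e$ over $a$ lies in $\acl(f)$. Let $\theta_e(x,y)$ isolate $\tp(a,e)$. An \emph{$e$-ball} is a set $\theta_e(\cM,e')$ with $e'\in S_e(\cM)$. Every point of $\cM$ lies in an $e$-ball whose parameter is algebraic over that point.

Part (1) of the next lemma is an analogue of the chain condition of El-Zahar and Sauer for indivisible homogeneous structures \cite{ES93}.

\begin{lemma}\label{lem:chain}
\leavevmode
\begin{enumerate}
\item For all $e,f\in\acl(a)$, either $e\trianglelefteq f$ or $f\trianglelefteq e$.
\item $\Lambda$ has no infinite strictly descending chain.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove the following.
\begin{itemize}
\item[$(*)$] If $\cN$ is a submodel and $f'\in S_f(\cN)$, then $\theta_f(\cN,f')$ is not covered by finitely many sets, each of which is an $e$-ball for some $e\ntrianglelefteq f$.
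\end{itemize}
Let $p$ be a global type containing $\theta_f(x,f')$ which does not fork over $f'$. It is finitely satisfiable in $\cN$. So it suffices to show that $\theta_e(x,e')\in p$ implies $e\trianglelefteq f$. Let $a'$ realize $p\res e'f'$. Then $e'\in\acl(a')$ and $a'\ind_{f'}e'$, so $e'\in\acl(f')$. An automorphism sending $(a',f')$ to $(a,f)$ sends $e'$ to a conjugate of $e$ over $a$ lying in $\acl(f)$. This proves $(*)$.

(1) Suppose neither holds. List all $e$-balls and $f$-balls in one sequence. Colour a point red if the first ball containing it is listed as an $e$-ball, and blue otherwise. By $(*)$, every submodel has a point in some $f$-ball and outside all earlier $e$-balls. This point is blue. By symmetry every submodel also has a red point, a contradiction.

(2) Suppose $\acl(e_0)\supsetneq\acl(e_1)\supsetneq\cdots$. If $m<n$, then $e_m\ntrianglelefteq e_n$. Indeed, an automorphism fixing $a$ has a positive power fixing $e_m$, so it cannot map $\acl(e_m)$ properly into itself.

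List $\cM$ as $a_0,a_1,\dots$. For $n\in\{2k,2k+1\}$ choose an $e_n$-ball $X_n$ containing $a_k$. Colour $x$ by the parity of the least $n$ with $x\in X_n$. Let $\cN$ be a submodel and take $a_k\in\cN$. For both $n=2k$ and $n=2k+1$ the parameter of $X_n$ lies in $\cN^{\eq}$, so by $(*)$ the submodel meets $X_n\setminus\bigcup_{m<n}X_m$. Thus $\cN$ has both colours, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
If alternative (2) of Theorem~\ref{thm:dichotomy} fails, then $\Lambda$ is finite.
\end{lemma}
\begin{proof}
First, for $e,f\in\acl(a)$ we have
\begin{equation}\label{eq:modular}
e\ind_{\acl(e)\cap\acl(f)}f.
\end{equation}
To see this, take $a'$ realizing $\tp(a/e)$ with $a'\ind_e f$. Then $e\in\acl(a')$ and $\acl(a')\cap\acl(f)=\acl(e)\cap\acl(f)$. Now apply Proposition~\ref{prop:based} to $a'$ and $f$.

For $C,D\in\Lambda$, write $C\vee D=\acl(C\cup D)$. Say that $C$ \emph{covers} $D$ if $D\subsetneq C$ and no member of $\Lambda$ lies strictly between them. Equivalently, no algebraically closed set does. We claim:
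\begin{itemize}
\item[$(**)$] If $C$ covers $D$ and $D\subseteq G\in\Lambda$, then $C\vee G$ equals or covers $G$.
\end{itemize}
Let $G'\in\Lambda$ with $G\subseteq G'\subseteq C\vee G$. Then $C\cap G'$ is $C$ or $D$. In the first case $G'=C\vee G$. In the second, \eqref{eq:modular} gives $C\ind_D G'$, hence $C\ind_G G'$, and so $G'=G$.

We now construct elements $d_n\in\dcl(a)$, starting with $d_0\in\dcl(\emptyset)$. Suppose $a\notin\acl(d_n)$. By Lemma~\ref{lem:chain}(2), there is $f\in\acl(a)$ such that $\acl(f)$ covers $\acl(d_n)$. Let $f_1,\dots,f_r$ be the conjugates of $f$ over $a$, and let $d_{n+1}$ consist of $d_n$ and a code for $\{f_1,\dots,f_r\}$. Each $\acl(f_j)$ covers $\acl(d_n)$. Adjoining the $f_j$ one at a time, $(**)$ gives a finite chain of covers from $\acl(d_n)$ to $\acl(d_{n+1})$.

Suppose the construction never stops. Let $E_n$ be the kernel of the $\emptyset$-definable function sending $a$ to $d_n$. Since $d_n\in\dcl(d_{n+1})$, $d_{n+1}\notin\acl(d_n)$, and all points are conjugate, these relations witness alternative (2). So the construction stops, and there is a chain of covers
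\[\acl(\emptyset)=C_0\subset C_1\subset\dots\subset C_k=\acl(a).\]

We show by downward induction on $j$ that a chain $G_0\subsetneq\dots\subsetneq G_m$ in $\Lambda$ with $C_j\subseteq G_0$ has $m\le k-j$. This is clear for $j=k$. For $j<k$, join each $G_i$ with $C_{j+1}$. If $G_i\vee C_{j+1}=G_{i+1}\vee C_{j+1}$, then $(**)$ gives $G_{i+1}=G_i\vee C_{j+1}$, so $G_{i+1}$ is the first member containing $C_{j+1}$. This happens for at most one $i$. Hence $m-1\le k-j-1$.

Thus every member of $\Lambda$ has height at most $k$. By Lemma~\ref{lem:chain}(1), two members of the same height are conjugate over $a$. Each member has finitely many conjugates over $a$, so $\Lambda$ is finite.
\end{proof}

\subsection{The dichotomy}

For binary languages we need one more lemma.

\begin{lemma}\label{lem:classes}
Let $E$ be a $\emptyset$-definable equivalence relation on $\bM$, let $B$ be an $E$-class, and let $b\notin B$ be a point. Then all points of $B$ have the same type over $b$.
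\end{lemma}
\begin{proof}
Let $a\in B$ and $d=a/E$. All points of $B$ realize $\tp(a/d)$, which is stationary by Lemma~\ref{lem:base}. So it suffices to show $a\ind_d b$. By Proposition~\ref{prop:based}, this follows if $\acl(a)\cap\acl(b)\subseteq\acl(d)$.

Suppose instead that $e\in\acl(a)\cap\acl(b)$ and $e\notin\acl(d)$. As $d\in\dcl(a)$, Lemma~\ref{lem:chain}(1) gives $d\in\acl(e)\subseteq\acl(b)$. Apply the same lemma at the point $b$, to $d$ and $d'=b/E\in\dcl(b)$. It shows that one of $d,d'$ is algebraic over the other. They are conjugate and indivisible, so $d=d'$ by Lemma~\ref{lem:acl}(1). This contradicts $b\notin B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Alternative (2) gives infinitely many $2$-types and an infinite forking chain. It is therefore incompatible with $\omega$-categoricity and with superstability.

Suppose (2) fails. Then $\Lambda$ is finite, so it contains every algebraically closed subset of $\acl(a)$. For $C\in\Lambda$, let $p_C$ be the global non-forking extension of $\tp(a/C)$. By Lemma~\ref{lem:base}, its canonical base is $\dcl(e_C)$ for an indivisible $e_C\in C$. A conjugate $\sigma(p_C)$ is thus determined by $C$ and $\sigma(e_C)$.

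Let $b$ be an isolated tuple of points. By Proposition~\ref{prop:based}, every $1$-type over $b$ is the restriction of some $\sigma(p_C)$ with $\sigma(e_C)\in\acl(b)$. By Lemma~\ref{lem:acl}(2) there are finitely many of these. Hence every extension of $b$ by one point is isolated. By induction all finite tuples are isolated, so $\cM$ is $\omega$-categorical by the Ryll-Nardzewski theorem. As there is only one $1$-type, $\cM$ is transitive.

Proposition~\ref{prop:based} now applies to all finite tuples $b$. Let $\cM'$ be a countable model and $a'$ a point. The set $C'=\acl(a')\cap(\cM')^{\eq}$ equals $\acl(a')\cap\acl(b)$ for all sufficiently large finite $b$ from $\cM'$. So $a'\ind_{C'}\cM'$, and $\tp(a'/\cM')$ is the restriction of some $\sigma(p_C)$ with $\sigma(e_C)\in(\cM')^{\eq}$. There are countably many such types. Thus $\cM$ is $\omega$-stable, and (1) holds.

Finally, suppose that the language is finite, of arity at most two, and that (2) holds. We derive a contradiction. Let $P_n$ be the set of ordered pairs in $E_n\setminus E_{n+1}$. We claim that each binary symbol $R$ has constant truth value on $\bigcup_{m\ge n}P_m$ for some $n$. Otherwise, since all points are conjugate, there are $n_0<m_0<n_1<m_1<\cdots$ and points $b_k,c_k$ with
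\[(b_k,a)\in P_{n_k},\quad R(b_k,a),\qquad (a,c_k)\in P_{m_k},\quad\neg R(a,c_k).\]
For $k\le l$, the $E_{n_k+1}$-class of $a$ contains $c_l$ but not $b_k$, so $R(b_k,c_l)$ holds by Lemma~\ref{lem:classes}. For $k>l$, the $E_{m_l+1}$-class of $a$ contains $b_k$ but not $c_l$, so $R(b_k,c_l)$ fails. This is the order property, contrary to stability.

Since the language is finite, there is $n$ such that all pairs in $E_n\setminus E_{n+2}$ have the same quantifier-free type. In $\bM$, choose $E_{n+2}$-classes $B,B'$ in the same $E_n$-class but in different $E_{n+1}$-classes. Choose $\sigma\in\aut(\bM)$ with $\sigma(B)=B'$. Let $\tau$ be $\sigma$ on $B$, $\sigma^{-1}$ on $B'$, and the identity elsewhere.

The map $\tau$ preserves the quantifier-free type of every point and every pair. This is clear for points, and for pairs inside $B$, inside $B'$, or outside $B\cup B'$. For the other pairs inside the $E_n$-class of $B$, it follows from the choice of $n$. For the remaining pairs it follows from Lemma~\ref{lem:classes} applied to $E_n$. So $\tau$ is an automorphism. But it moves $B$ out of its $E_{n+1}$-class and fixes the other $E_{n+2}$-classes in that class. This contradicts the $\emptyset$-definability of $E_{n+1}$.
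\end{proof}

The last step uses the arity of the language, and we do not know whether this is necessary.

\begin{question}
Is every countable stable elementarily indivisible structure in a finite language $\omega$-categorical?
\end{question}

\begin{thebibliography}{DLPS07}

\bibitem[CD08]{CD08}
B.~Courcelle and C.~Delhomm\'e, \emph{The modular decomposition of countable graphs. Definition and construction in monadic second-order logic}, Theoret. Comput. Sci. \textbf{394} (2008), 1--38.

\bibitem[dBE51]{dBE51}
N.~G. de Bruijn and P.~Erd\H{o}s, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. \textbf{13} (1951).

\bibitem[DLPS07]{DLPS07}
C.~Delhomm\'e, C.~Laflamme, M.~Pouzet and N.~Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. \textbf{28} (2007), 1746--1769.

\bibitem[ES93]{ES93}
M.~El-Zahar and N.~Sauer, \emph{On the divisibility of homogeneous directed graphs}, Canad. J. Math. \textbf{45} (1993), 284--294.

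\bibitem[GN+23]{GN23}
V.~Guingona, F.~Nusbaum, Z.~Padamsee, M.~Parnes, C.~Pippin and A.~Zinman, \emph{Indivisibility for classes of graphs}, arXiv:2312.01466.

\bibitem[HKO11]{HKO11}
A.~Hasson, M.~Kojman and A.~Onshuus, \emph{On symmetric indivisibility of countable structures}, Model Theoretic Methods in Finite Combinatorics, Contemp. Math. \textbf{558}, Amer. Math. Soc., 2011, 417--452.

\bibitem[Hod93]{Ho93}
W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[Mei16]{Me16}
N.~Meir, \emph{On products of elementarily indivisible structures}, J. Symb. Log. \textbf{81} (2016), 951--971.

\bibitem[Mei22]{Me22}
N.~Meir, \emph{Infinite lexicographic products}, Ann. Pure Appl. Logic \textbf{173} (2022), 102991. Numbering refers to arXiv:1702.08766.

\bibitem[NVT08]{NVT08}
L.~Nguyen Van Th\'e, \emph{Big Ramsey degrees and divisibility in classes of ultrametric spaces}, Canad. Math. Bull. \textbf{51} (2008), 413--423. Numbering refers to arXiv:0710.2352.

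\bibitem[Pil96]{Pi96}
A.~Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[Ros82]{Ro82}
J.~G. Rosenstein, \emph{Linear Orderings}, Academic Press, 1982.

\end{thebibliography}

\end{document}
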